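\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\merid}{\mathsf{merid}}
\newcommand{\SM}{\mathsf{SM}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Jn}{\mathsf{Join}}
\newcommand{\op}{\mathrm{op}}

\title{Higher Coherence for Smash Products in Homotopy Type Theory}
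\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract:}
Ljungstr\"om proved in Homotopy Type Theory that the smash product of
pointed types is 1-coherent symmetric monoidal. We remove the bound on
the level of coherence. For every numeral $n$, we show that the first
$n$ levels of the structure of a symmetric monoidal $\infty$-category
are witnessed by a closed term, compatibly as $n$ grows. This holds
for all pointed types and needs no new axioms. We then ask what can be
done when $n$ is a variable of the theory. We construct a smash
product indexed by an arbitrary finite type, and hence a coherent
action of $\Sigma_n$ on $n$-fold smash powers, by a single term. This
construction applies to a class of types which contains all simply
connected types and all spheres, and which contains every type if the
axiom of choice is assumed. It rests on a constructive Eilenberg
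swindle and a type-theoretic Kan--Thurston construction.

\tableofcontents

\section{Introduction}

The construction of the cup product in Brunerie's
thesis~\cite{Bru16} relies on the symmetric monoidal structure of the
smash product in Homotopy Type Theory (HoTT). Brunerie needed only the
first layer of this structure, which he called \emph{1-coherent}: the
pentagon and the hexagon must have fillers, but nothing is asked of
these fillers. He left open how the fully coherent, or even the
$n$-coherent, notion should be defined~\cite[Section~4.1]{Bru16}.
After partial results by Van Doorn~\cite{vD18} and
Brunerie~\cite{Bru18}, the 1-coherent statement was proved and
formalised by Ljungstr\"om~\cite{Lju24}.

The work we know of that goes further either extends the type theory
or restricts the number of factors. Cavallo and Harper~\cite{CH20}
obtain coherences for the smash product from internal parametricity.
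Aberl\'e~\cite{Abe26} defines $\infty$-semigroups and semi-simplicial
types using Lord's parametricity axiom, which refutes excluded middle.
That paper also reports axiomatic constructions by Buchholtz, which we
have not seen and so cannot compare with ours. In plain HoTT,
Ljungstr\"om and W\"arn~\cite{LW25} use joins and smash products
indexed by two-element types to study the Steenrod squares.

We prove two theorems, both about plain HoTT. The first,
Theorem~\ref{thm:main}, says that the smash product satisfies
\emph{all} higher coherences. For each numeral $n$ there is a type
$\SM_n$ of symmetric monoidal $\infty$-categories up to level $n$, and
pointed types with the smash product give a compatible sequence of
closed terms $s_n:\SM_n$. The proof takes place in the metatheory. Its
ingredients are known: the $\infty$-category presented by the
syntax~\cite{Kap17,AP25}, the classical smash product~\cite{HA} and
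the rectification of finite diagrams~\cite{Cis19}. Our contribution
there is to combine them.

A sequence of closed terms cannot be applied to a variable $n:\N$. In
particular, it does not provide a single definition of the action of
$\Sigma_n$ on $A^{\wedge n}$. The second result,
Theorem~\ref{thm:unordered}, provides one for a large class of types,
by constructing $\bigwedge_{i:I}A_i$ for an arbitrary unordered finite
type $I$. We know of no earlier construction of this kind, even when
every $A_i$ is the circle. The idea is to cover the desired type, by
an epimorphism, with a type built from sets and groupoids. These need
only finitely many coherences, and descending along an epimorphism is
a proposition. The two tools we develop for this are type-theoretic
relatives of the acyclicity theorem of de la Harpe and
McDuff~\cite{HM83} and of the Kan--Thurston theorem~\cite{KT76}.
Buchholtz, de Jong and Rijke~\cite{BJR24} list both as directions for
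future work.

One would like a single term which gives all coherences for all
pointed types. We do not obtain this: the first theorem is a schema,
and the second covers only part of the structure.

Section~\ref{sec:background} collects background and defines $\SM_n$.
Section~\ref{sec:symmetric} proves the first theorem. The rest of the
paper is independent of it and is written inside HoTT, in the style of
the HoTT Book~\cite{HoTT13}. Section~\ref{sec:swindle} contains the
swindle, Section~\ref{sec:complexes} constructs the realisation of a
simplicial complex, and Section~\ref{sec:unordered} combines the two.
The results have not been computer formalised.

\section{Background}\label{sec:background}

We work with univalent universes $\U:\U_1:\U_2:\cdots$ which are
closed under pushouts. We write $\U_\star$ for the type of pointed
types in $\U$ and $\star$ for all basepoints. The join $X*Y$ is the
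pushout of $X\leftarrow X\times Y\to Y$; it is associative. The smash
product $A\wedge B$ is the cofibre of $A\vee B\to A\times B$, with
points $\langle a,b\rangle$. A \emph{decidable set} is a type with
decidable equality. A map $f$ is \emph{weakly constant} if it comes
with paths $f(x)=f(y)$ for all $x,y$.

\subsection{Colimits and acyclic maps}

We use the following results.
\begin{enumerate}
\item[(C1)] Sequential colimits commute with $\Sigma$-types, identity
  types and fibres, and they preserve $n$-types~\cite{SDR20}. The
  colimit of a sequence of weakly constant maps is a
  proposition~\cite{Kra16}.
\item[(C2)] The image of a map from a small type to a type with small
  identity types is small~\cite{Rij17}.
\item[(C3)] If $B\leftarrow A\to C$ are $0$-truncated maps of
  $1$-types, then the pushout is a $1$-type, and the maps from $B$ and
  $C$ into it are $0$-truncated~\cite{War24}.
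\end{enumerate}

A type is \emph{acyclic} if its suspension is contractible, and a map
is acyclic if its fibres are. By~\cite{BJR24}, acyclic types are
connected, and $q:V\to X$ is acyclic if and only if it is an
epimorphism, meaning that
\[ -\circ q:(X\to Z)\to(V\to Z) \]
is an embedding for every type $Z$. Acyclic maps are therefore closed
under composition, pullback, pushout and finite products. We say that
$f:V\to Z$ \emph{descends along $q$} if it lies in the image of this
embedding. This is a proposition. When $X=1$, we say that $f$ is
\emph{constant}. Three consequences will be used throughout.
\begin{enumerate}
\item[(A1)] For $q:V\to X$ acyclic and $f,g:X\to Z$, we have
  $(f=g)\simeq(f\circ q=g\circ q)$.
\item[(A2)] Let $q:V\to X$ be acyclic, let $v:V\to W$ be any map, and
  let $J$ be the pushout. Then $W\to J$ is acyclic, and $f:W\to Z$
  descends to $J$ if and only if $f\circ v$ descends along $q$.
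\item[(A3)] If the same maps descend along two acyclic maps $W\to J$
  and $W\to J'$, then $J\simeq J'$ under $W$, in a unique way.
\end{enumerate}

\subsection{Higher coherence}

Let $\mathsf{Fin}_\star$ be the category of the pointed sets
$\langle m\rangle=\{\star,1,\dots,m\}$, and put
$\J=\Delta^{\op}\times\mathsf{Fin}_\star$. Classically, a symmetric
monoidal $\infty$-category is presented by a homotopy coherent diagram
of spaces on $\J$ which satisfies a Segal condition in each variable.
We express finite parts of such a diagram in type theory by the
standard method~\cite{Szu14,Shu15,KS17}.

Fix a numeral $n\geq2$. Let $\J_n\subseteq\J$ be the full subcategory
on the objects $([p],\langle m\rangle)$ with $p,m\leq n$. Let $D_n$ be
the category whose objects are the chains $x=(x_0\to\dots\to x_k)$ in
$\J_n$ with $k\leq n$, identity arrows being allowed. A morphism
$x\to y$ is an injective monotone map which exhibits $x$ as a subchain
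of $y$. This is a finite direct category.

A \emph{Reedy diagram} on $D_n$ has one $\U_1$-valued type family for
each chain $x$, indexed by the telescope of the families belonging to
the proper subchains of $x$. Write $X_x$ for its total type. Each
morphism $x\to y$ gives a projection $X_y\to X_x$. The diagram is
\emph{homotopical} if this projection is an equivalence whenever the
arrow $y_0\to x_0$ of $y$ is an identity. In a homotopical diagram, a
chain of length one determines a function $X_{x_0}\to X_{x_1}$, a
chain of length two determines a commuting triangle of functions, a
chain of length three a tetrahedron, and so on. Write $X_{p,m}$ for
the type at the object $([p],\langle m\rangle)$.

\begin{definition}
  $\SM_n$ is the type of homotopical Reedy diagrams on $D_n$ such that
  \begin{itemize}
  \item for $p,m\leq n$, the $m$ maps
    $\langle m\rangle\to\langle1\rangle$ which keep exactly one
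    element induce an equivalence $X_{p,m}\to(X_{p,1})^m$,
  \item for $2\leq p\leq n$, the decomposition
    $[p]=[p-1]\cup_{[0]}[1]$ induces an equivalence
    $X_{p,1}\to X_{p-1,1}\times_{X_{0,1}}X_{1,1}$.
  \end{itemize}
\end{definition}

This is a finite iterated $\Sigma$-type, and there are restriction
maps $\SM_{n+1}\to\SM_n$. The \emph{objects} and \emph{morphisms} of
$X$ are the elements of $X_{0,1}$ and $X_{1,1}$, and composition comes
from $X_{2,1}$. The \emph{tensor product} is the map
$(X_{0,1})^2\simeq X_{0,2}\to X_{0,1}$, and the \emph{unit} is
$1\simeq X_{0,0}\to X_{0,1}$. Every chain in $\J$ belongs to some
$D_n$, so every coherence of a symmetric monoidal $\infty$-category
appears at some level. This includes the higher functoriality of the
tensor product and the higher naturality of all its constraints.

\section{The symmetric monoidal structure}\label{sec:symmetric}

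In this section only, we reason about the type theory from outside.
Let $\T$ be the category of contexts all of whose types lie in $\U_1$.
It is a fibration category, with the dependent projections as
fibrations and the homotopy equivalences as weak equivalences. Let
$\gamma:\T\to\cC$ be its $\infty$-categorical localisation. We need
four facts.
\begin{enumerate}
\item[(S1)] $\cC$ has finite limits and is locally cartesian closed,
  and $\gamma$ preserves homotopy pullbacks and dependent products.
  The slice $\cC_{/\Gamma}$ is the localisation of the category of
  fibrations over $\Gamma$. Homotopy classes of maps in it are terms
  up to propositional equality~\cite{Kap17,Cis19,AP25}.
\item[(S2)] Let $\cD(\Gamma)\subseteq\cC_{/\Gamma}$ be the full
  subcategory on the families $\Gamma\to\U$. By univalence, $\U$
  represents the presheaf $\Gamma\mapsto\cD(\Gamma)^{\simeq}$
  \cite[Propositions~4.27 and~5.11, Theorem~5.15]{AP25}.
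\item[(S3)] $\cC$ has finite colimits~\cite[Theorem~6.5]{AP25}. In
  each slice they are computed by the empty type and by pushout types.
  Indeed, the universal property of a pushout type $P$ says that $Y^P$
  is the homotopy pullback of the other three exponentials for every
  $Y$, and $\gamma$ preserves this by (S1).
\item[(S4)] For a finite direct category $D$, the $\infty$-category
  $\mathrm{Fun}(D^{\op},\cC)$ is the localisation of the category of
  Reedy fibrant diagrams $D^{\op}\to\T$ at the levelwise equivalences
  \cite[Theorem~7.6.17]{Cis19}.
\end{enumerate}

We first recall the classical smash product in the form we need. Call
a small $\infty$-category \emph{distributive} if it has finite
products and finite colimits, and products preserve finite colimits in
each variable. Functors between such categories are required to
preserve both.

\begin{lemma}\label{lem:classical}
  The functor which sends a distributive $\infty$-category $\cD$ to
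  its $\infty$-category $\cD_\star$ of pointed objects lifts to a
  functor into symmetric monoidal $\infty$-categories. The unit is
  $1_+$, and $A\otimes B$ is the cofibre of $A\vee B\to A\times B$.
\end{lemma}
\begin{proof}
  We use \cite[Sections~2.4.1, 4.8.1 and~4.8.2]{HA}. The cartesian
  structure on $\cD$ makes $\cE=\mathrm{Ind}(\cD)$ a commutative
  algebra in presentable $\infty$-categories, functorially in $\cD$.
  The $\infty$-category $\cS_\star$ of pointed spaces is an idempotent
  commutative algebra there. Tensoring with it is the localisation
  onto the pointed presentable $\infty$-categories, with unit
  $(-)_+:\cE\to\cE_\star\simeq\cE\otimes\cS_\star$. Our functors
  preserve colimits and the terminal object, so $(-)_+$ is natural in
  $\cD$. By the universal property of the localisation, so is the
  equivalence $\cE_\star\simeq\cE\otimes\cS_\star$. Hence
  $\cE_\star$ is symmetric monoidal, functorially in $\cD$. The
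  functor $(-)_+$ is symmetric monoidal, and $\otimes$ preserves
  colimits in each variable.

  A pointed object $A$ is the cofibre of $1_+\to A_+$. Thus
  $A\otimes B$ is the total cofibre of the square with corners $1_+$,
  $A_+$, $B_+$ and $(A\times B)_+$, which is the cofibre of
  $A\vee B\to A\times B$. The inclusion $\cD\to\cE$ preserves finite
  products and finite colimits. So the full subcategory
  $\cD_\star\subseteq\cE_\star$ contains the unit and is closed under
  $\otimes$, and the structure restricts to it.
\end{proof}

The universe $\U$ is closed under finite products, the empty type and
pushouts. Base change in $\cC$ has a right adjoint, and so preserves
colimits. By (S1) and (S3), $\Gamma\mapsto\cD(\Gamma)$ is therefore a
presheaf of distributive $\infty$-categories on $\cC$.
Lemma~\ref{lem:classical} makes $\cP(\Gamma):=\cD(\Gamma)_\star$ a
presheaf of symmetric monoidal $\infty$-categories, that is, a functor
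\[ \cP^{\otimes}:\cC^{\op}\times\mathsf{Fin}_\star\to\mathrm{Cat}_\infty
   \qquad\text{with}\qquad
   \cP^{\otimes}(\Gamma,\langle m\rangle)\simeq\cP(\Gamma)^m. \]

\begin{lemma}\label{lem:representable}
  There is a functor $M:\J\to\cC$, satisfying both Segal conditions,
  such that $M_{p,m}$ represents the presheaf
  $\Gamma\mapsto\mathrm{Fun}([p],\cP^{\otimes}(\Gamma,\langle m\rangle))^{\simeq}$.
  Its objects, morphisms and composition are those of pointed types,
  its tensor product is $\wedge$, and its unit is $S^0$.
\end{lemma}
\begin{proof}
  The formula defines a functor from $\J$ to presheaves of spaces on
  $\cC$, and this functor satisfies both Segal conditions. The Yoneda
  embedding is fully faithful and preserves and reflects finite
  limits. So it suffices to show that each value is representable. By
  the Segal conditions, we need only consider $m=1$ and $p\leq1$.

  A pointed object of $\cD(\Gamma)$ is an object together with a
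  section. By (S2), the case $p=0$ is thus represented by
  $\sum_{A:\U}A=\U_\star$. For two pointed objects $A$ and $B$, the
  space of pointed maps is the fibre of
  $\mathrm{Map}(A,B)\to\mathrm{Map}(1,B)$ over the basepoint. By (S1),
  it is represented by $\sum_{f:A\to B}(f(\star)=\star)$. Hence the
  case $p=1$ is represented by $\sum_{A,B:\U_\star}(A\to_\star B)$.

  A map between representables is determined up to homotopy by its
  value on the generic element. Composition in $\cP(\Gamma)$ composes
  the underlying maps and pastes the basepoint homotopies, which is
  the usual composition of pointed maps. By
  Lemma~\ref{lem:classical} and (S3), the tensor product of the
  generic pair in the context $A,B:\U_\star$ is $A\wedge B$, and the
  unit is $1+1$.
\end{proof}

It remains to turn $M$ back into syntax.

\begin{theorem}\label{thm:main}
  For every numeral $n\geq2$, HoTT has a closed term $s_n:\SM_n$ and a
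  closed identification of $s_n$ with the restriction of $s_{n+1}$. Up
  to equivalence, the objects, morphisms and composition of $s_n$ are
  those of pointed types, its tensor product is the smash product, and
  its unit is $S^0$.
\end{theorem}
\begin{proof}
  Sending a chain to its first object is a functor
  $e:D_n^{\op}\to\J$. By (S4), there is a Reedy fibrant diagram
  $X^n:D_n^{\op}\to\T$ with $\gamma\circ X^n\simeq M\circ e$. Each of
  its matching maps is, up to isomorphism, the projection of a finite
  telescope of types in $\U_1$. Going through the chains in order of
  length, we replace each telescope by its iterated $\Sigma$-type.
  This changes $X^n$ only by a levelwise equivalence, and makes it a
  closed term of the type of Reedy diagrams.

  If $y_0\to x_0$ is an identity, then $\gamma$ inverts
  $X^n_y\to X^n_x$, so this projection is an equivalence by (S1). Thus
  $X^n$ is homotopical. The functions and triangles which it
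  determines are sent by $\gamma$ to those of $M$. Since $\gamma$
  preserves products and homotopy pullbacks, it sends the Segal maps
  of $X^n$ to the Segal maps of $M$. Hence they are equivalences too.
  This gives $s_n$, and Lemma~\ref{lem:representable} identifies its
  underlying data.

  Finally, $X^n$ and the restriction of $X^{n+1}$ have equivalent
  images in $\mathrm{Fun}(D_n^{\op},\cC)$. By (S4), they are joined by
  a zigzag of levelwise equivalences of Reedy fibrant diagrams. By
  univalence, applied to one family at a time, each of these gives an
  identification of Reedy diagrams (cf.~\cite{Shu15}). The remaining
  components of $\SM_n$ are propositions.
\end{proof}

The main theorem of~\cite{Lju24} is the lowest layer of this
structure. The homotopy category of $\cP(\Gamma)$ is an ordinary
symmetric monoidal category, compatibly with substitution. Taking
$\Gamma$ to consist of variables for the types and maps which occur in
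an axiom produces a term witnessing that axiom. We do not claim that
these terms are the ones constructed in~\cite{Lju24}.

\section{The swindle}\label{sec:swindle}

From now on we work inside HoTT, and all natural numbers are internal.
The aim of this section is to present a type, up to acyclic maps, as a
family of sets over an acyclic base.

Acyclicity will come from an Eilenberg swindle, as it does for the
groups in~\cite{BDH80,HM83}. The classical arguments show that
homology vanishes, one degree at a time. Without Whitehead's theorem,
this does not give a contractible suspension. We argue instead along a
Ganea filtration, in the form of the join construction~\cite{Rij17},
which converges without any axiom.

\subsection{A criterion for acyclicity}

The first lemma expresses the classical fact that cross effects vanish
on the fat wedge. For a pointed type $Y$, a tuple $y:Y^m$ and a
decidable subset $S\subseteq\{1,\dots,m\}$, let $y_S$ be $y$ with the
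coordinates outside $S$ replaced by $\star$.

\begin{lemma}\label{lem:cross}
  Let $Y$ and $Z$ be pointed types and let $h:Y^m\to\Omega Z$. For
  $y:Y^m$, there is a composite $c_h(y)$ of the $2^m$ loops
  $h(y_S)^{(-1)^{m-|S|}}$, in an order depending only on $m$, together
  with a map
  \[ (y_1=\star)*\dots*(y_m=\star)\to(c_h(y)=\refl). \]
\end{lemma}
\begin{proof}
  We use induction on $m$, for all $Z$ at once. For $m=0$ the join is
  empty. For the step, recall that
  $\Omega(Y\to_\star Z)\simeq(Y\to_\star\Omega Z)$, and that
  evaluation at a point of $Y$ preserves composition and inversion of
  loops. Define $h':Y^{m-1}\to\Omega(Y\to_\star Z)$ by
  \[ h'(y')(t):=h(y',t)\cdot h(y',\star)^{-1}, \]
  and put $c_h(y',t):=c_{h'}(y')(t)$. This is a composite of the
  required form.

  For $\ell:Y\to_\star\Omega Z$ and $t:Y$, there is a map
  $(\ell=\mathsf{const})*(t=\star)\to(\ell(t)=\refl)$. On the left
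  factor we evaluate at $t$, and on the right factor we use that
  $\ell$ is pointed. The two agree by path induction on both paths.
  Apply this to $\ell=c_{h'}(y')$ and precompose with the map given by
  the induction hypothesis.
\end{proof}

\begin{proposition}\label{prop:swindle}
  Let $B$ be a connected type with maps $\psi_m:B^m\to B$ for
  $m\geq1$. Suppose given, for every surjection
  $r:\{1,\dots,m\}\to\{1,\dots,m'\}$, a homotopy
  \[ \psi_m(b_{r(1)},\dots,b_{r(m)})=\psi_{m'}(b_1,\dots,b_{m'}). \]
  Put $\varphi:=\psi_1$. Then, for every $\theta:B\to B$, the colimit
  of $B\xrightarrow{\theta\varphi}B\xrightarrow{\theta\varphi}\cdots$
  is acyclic.
\end{proposition}
No coherence between the homotopies is assumed.
\begin{proof}
  We are proving a proposition, so we may choose $b_0:B$ and paths
  $\varphi(b_0)=b_0$ and $\theta(b_0)=b_0$. The given homotopies then
  make every $\psi_m$ pointed. No further choices will be needed.

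  \emph{The filtration.} For a type $Q$, put $Q^{[0]}:=Q$ and
  $Q^{[k+1]}:=Q^{[k]}*Q^{[k]}$. This is the $2^k$-fold join of $Q$,
  and it is functorial in $Q$. The left inclusion
  $Q^{[k]}\to Q^{[k+1]}$ is weakly constant, since any two of its
  values are joined through a point of the right factor. Using
  functoriality twice, and $(Q^{[k]})^{[l]}\simeq Q^{[k+l]}$, we get
  maps $Q^{[k]}\times R^{[l]}\to(Q\times R)^{[k+l]}$. Let
  \[ B_k:=\sum_{b:B}(b=b_0)^{[k]}, \]
  and let $\iota:B_k\to B_{k+1}$ be given by the left inclusion. Point
  $B_0$ by $(b_0,\refl)$ and $B_{k+1}$ by $\iota(\star)$. We note three
  properties.
  \begin{enumerate}
  \item[(a)] A pointed map $B^m\to B$ lifts to a map
    $(B_k)^m\to B_l$ for every $l\geq mk$. This follows from the maps
    just constructed.
  \item[(b)] A path between the first components of $y,y':B_k$ gives a
    path $\iota(y)=\iota(y')$. This is weak constancy.
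  \item[(c)] Every $y:B_k$ gives an element of
    $(\iota(y)=\star)^{[k]}$. Indeed, if $y=(b,p)$, then (b) gives a
    map $(b=b_0)\to(\iota(y)=\star)$. Apply $(-)^{[k]}$ to this map
    and evaluate at $p$.
  \end{enumerate}

  \emph{The cancellation.} We show that $\varphi$ lifts, for each $k$,
  to a map $t:B_k\to B_l$ for some $l$ such that $\merid\circ t$ is
  homotopic to a constant map. Put $m:=2^k$ and $Y:=B_{k+1}$. By (a),
  the maps $\psi_m$ and $\psi_{m+1}(-,\dots,-,b_0)$ lift to maps
  $Y^m\to B_{l-1}$ for a large enough $l$. Composing with $\iota$, we
  obtain $\Psi,\Psi':Y^m\to B_l$.

  Let $y:B_k$ lie over $b$, and put
  $\bar y:=(\iota(y),\dots,\iota(y)):Y^m$. Define
  $t(y):=\Psi(\bar y)$ and $u(y):=\Psi'(\bar y)$. By the given
  homotopies, $t(y)$ lies over $\varphi(b)$ and $u(y)$ lies over
  $\psi_2(b,b_0)$. The same homotopies and (b) give paths
  \begin{align*}
    \Psi'(\bar y_S)&=u(y) &&\text{if $S\neq\emptyset$,}\\
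    \Psi(\bar y_S)&=u(y) &&\text{if $S\neq\emptyset$ and $|S|<m$,}\\
    \Psi(\bar y_\emptyset)=\Psi'(\bar y_\emptyset)&=\star.
  \end{align*}
  Let $g:B_l\to\Omega\Sigma B_l$ be given by
  $g(z):=\merid(z)\cdot\merid(\star)^{-1}$. By (c) and
  Lemma~\ref{lem:cross}, both $c_{g\Psi'}(\bar y)$ and
  $c_{g\Psi}(\bar y)$ are equal to $\refl$. In the first composite,
  the factor for $S=\emptyset$ is trivial and every other factor is
  $g(u(y))^{\pm1}$. The total exponent is
  \[ \sum_{S\neq\emptyset}(-1)^{m-|S|}=-(-1)^m, \]
  so $g(u(y))=\refl$. In the second composite, all factors except
  $g(t(y))$ are now known to be trivial. Hence $g(t(y))=\refl$, that
  is, $\merid(t(y))=\merid(\star)$. It follows that
  $\Sigma t:\Sigma B_k\to\Sigma B_l$ is homotopic to a constant map.

  \emph{The colimit.} Follow $t$ by a lift of $\theta$ and then by
  $\iota$, and iterate. This gives a sequence
  $B_{k_0}\to B_{k_1}\to\cdots$ over
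  $B\xrightarrow{\theta\varphi}B\xrightarrow{\theta\varphi}\cdots$.
  Its maps become constant after suspension. Suspension commutes with
  sequential colimits, so its colimit is acyclic by (C1). Its maps are
  also weakly constant on the fibres over $B$, because they end with
  $\iota$. By (C1), the fibres of the map between the two colimits are
  propositions. They are inhabited because $B$ is connected. So the
  two colimits are equivalent.
\end{proof}

\subsection{Tame types}

\begin{definition}
  A type $X$ is \emph{tame} if $\|X\|_0$ is a decidable set and the
  type $\Sec(X)$ of sections of $X\to\|X\|_0$ is connected.
\end{definition}

Tameness is a proposition. Decidable sets are tame, and hence so are
propositions. Connected types are tame, and more generally so are
types with finitely many components. By the \emph{axiom of choice} we
mean the statement that a product of merely inhabited types over a set
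is merely inhabited. It implies excluded
middle~\cite[Theorem~10.1.14]{HoTT13}, and it implies that a product
of connected types over a set is connected. Under this axiom, every
type is therefore tame.

\begin{proposition}\label{prop:presentation}
  To every tame type $X$ we can assign an acyclic type $H(X)$, a
  family $\mathsf{D}_X$ of decidable sets over $H(X)$, and an acyclic
  map
  \[ q_X:\sum_{b:H(X)}\mathsf{D}_X(b)\to X. \]
  If $X$ is a connected $1$-type, then $H(X)$ is a $1$-type and comes
  with a $0$-truncated map $X\to H(X)$.
\end{proposition}
\begin{proof}
  Write $\pi:=\|X\|_0$. We think of a set $D$ with a map $f:D\to X$ as
  a labelled set. Let $B$ be the image of
  \[ \Sec(X)\to\sum_{D:\mathsf{Set}}(D\to X),\qquad
     s\mapsto(\pi\times\N,\ s\circ\mathsf{pr}_1). \]
  Then $B$ is connected, it is small by (C2), and all the sets $D$
  occurring in it are decidable. Put
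  \[ \psi_m(D_1,\dots,D_m):=\N\times(D_1+\dots+D_m), \]
  with the inherited labels. Membership in $B$ is a proposition and
  $B$ is connected. So, to see that this lies in $B$, we may assume
  that every $D_j$ is $\pi\times\N$ labelled by one section $s$, in
  which case it is clear. For a surjection $r$, the evident bijections
  $\N\times r^{-1}(j)\simeq\N$ give the homotopy required in
  Proposition~\ref{prop:swindle}. Let $H(X)$ be the colimit of $B$
  along $\varphi(D)=\N\times D$. It is acyclic.

  Let $E:=\sum_{(D,f):B}D$, with the self-map
  $(D,d)\mapsto(\N\times D,(0,d))$ and colimit $E_\infty$. This
  self-map lies over $\varphi$ and preserves the label of $d$, so we
  get maps $E_\infty\to H(X)$ and $q_X:E_\infty\to X$. Let
  $\mathsf{D}_X$ be the family of fibres of the first map. By (C1),
  each is merely a colimit $D\to\N\times D\to\cdots$ of decidable sets
  along injections, and hence a decidable set.

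  Now fix $x:X$. The fibre of $q_X$ over $x$ is the colimit of the
  induced self-map $\tau$ of
  \[ F:=\sum_{(D,f):B}\ \sum_{d:D}(f(d)=x). \]
  Let $\rho:F\to B$ forget $d$. Let $\sigma:B\to F$ adjoin a new
  element with label $x$ and mark it. The enlarged set lies in $B$.
  To see this, we may assume that $D=\pi\times\N$ is labelled by $s$
  and that $x=s(c)$. Since $\pi$ is decidable, we can then shift
  $\{c\}\times\N$ by one to make room for the new element.

  We claim that $\tau=\sigma\varphi\rho$. Given $(D,f,d)$ in $F$,
  consider the bijection $(\N\times D)+1\simeq\N\times D$ which sends
  the new element to $(0,d)$, sends $(j,d)$ to $(j+1,d)$, and fixes
  everything else. It preserves labels by the path $f(d)=x$, and it
  preserves the marked element together with its path to $x$. This
  proves the claim. The colimit of $F$ along $\sigma\varphi\rho$ is
  the colimit of $B$ along $(\rho\sigma)\varphi$, which is acyclic by
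  Proposition~\ref{prop:swindle}.

  Finally, let $X$ be a connected $1$-type. Then $B$ is a $1$-type, in
  which a path is a bijection together with a family of paths between
  labels. The map $X\simeq\Sec(X)\to B$ and the map $\varphi$ are
  injective on paths. By (C1), $H(X)$ is a $1$-type and $X\to H(X)$ is
  injective on paths. This means that it is $0$-truncated.
\end{proof}

\section{Realising simplicial complexes}\label{sec:complexes}

A \emph{complex} $K$ is a decidable collection of non-empty finite
subsets of a decidable set, called \emph{simplices}, which are of
bounded size and closed under non-empty subsets. We write $K^{(d)}$
for the $d$-skeleton. A simplex $\sigma$ is identified with the
complex of its faces, and $\partial\sigma$ is the complex of its
proper faces.

Gluing a realisation of $K$ from discs would call for a new layer of
coherence in each dimension. Following Kan and Thurston~\cite{KT76}
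and Maunder~\cite{Mau81}, we glue acyclic $1$-types instead, and
collapse them only at the end.

By a \emph{groupoid} we mean one with a set of objects. Groupoids form
an ordinary category, which has colimits given by generators and
relations. A groupoid $\mathcal{G}$ has a classifying $1$-type
$\mathsf{B}\mathcal{G}$, its Rezk
completion~\cite[Section~9.9]{HoTT13}. If $\mathcal{G}$ is connected,
let $\mathcal{G}^\sharp$ have the same objects, and as morphisms the
paths between their images in $H(\mathsf{B}\mathcal{G})$. By
Proposition~\ref{prop:presentation}, the functor
$\mathcal{G}\to\mathcal{G}^\sharp$ is faithful, and
$\mathsf{B}\mathcal{G}^\sharp\simeq H(\mathsf{B}\mathcal{G})$ is
acyclic.

We define a functor $G$ from non-empty finite sets and injections to
groupoids, such that $G(\sigma)$ has object set $\sigma$. The
definition is by recursion on the size of $\sigma$. For a complex $K$
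on whose simplices $G$ is already defined, put
$G(K):=\operatorname{colim}_{\tau\in K}G(\tau)$.
\begin{itemize}
\item If $|\sigma|\leq2$, then $G(\sigma)$ has exactly one morphism
  between any two objects.
\item If $|\sigma|\geq3$, then $G(\partial\sigma)$ is connected, and
  we put $G(\sigma):=G(\partial\sigma)^\sharp$.
\end{itemize}
Bijections act because the construction respects isomorphisms. Any
other injection $\tau\to\sigma$ acts by
$G(\tau)\to G(\partial\sigma)\to G(\sigma)$. The functor laws are
propositions, so the recursion involves no higher coherence. Put
$T(K):=\mathsf{B}G(K)$. Each $T(\sigma)$ is acyclic, and each
$T(\partial\sigma)\to T(\sigma)$ is $0$-truncated.

Call an inclusion $L\subseteq K$ an \emph{attachment} if the simplices
of $K\setminus L$ all have the same dimension. Their proper faces then
lie in $L$. Every inclusion is a finite composite of the attachments
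$L\cup K^{(j-1)}\subseteq L\cup K^{(j)}$.

\begin{lemma}\label{lem:attach}
  For an attachment $L\subseteq K$, the type $T(K)$ is the pushout of
  \[ T(L)\longleftarrow\sum_{\sigma\in K\setminus L}T(\partial\sigma)
     \longrightarrow\sum_{\sigma\in K\setminus L}T(\sigma). \]
\end{lemma}
\begin{proof}
  If the new simplices are vertices, this is clear, and
  $T(L)\to T(K)$ is a coproduct inclusion. Suppose that they have
  positive dimension. By the definition of $G(K)$, the corresponding
  square of groupoids is a pushout. Each
  $G(\partial\sigma)\to G(\sigma)$ is bijective on objects. So, in a
  cocone with values in a $1$-type, the natural isomorphism over
  $G(\partial\sigma)$ can be contracted against the object part of the
  functor on $G(\sigma)$. What is left is a functor on $G(K)$. Hence
  $T(K)$ is the $1$-truncation of the displayed pushout. By (C3), we
  conclude:
  \begin{quote}
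    $(\dagger)$ If all the maps $T(\partial\sigma)\to T(L)$ are
    $0$-truncated, then the lemma holds for $L\subseteq K$, and
    $T(L)\to T(K)$ is $0$-truncated.
  \end{quote}
  It remains to show that every inclusion of complexes of dimension at
  most $d$ induces a $0$-truncated map. We use induction on $d$. For
  $d=0$, the types involved are sets. Assume the claim for $d$, and
  let $L$ have dimension at most $d+1$. By $(\dagger)$ and the
  induction hypothesis, $T(L^{(d)})\to T(L)$ is $0$-truncated. If
  $\sigma$ has dimension at most $d+1$ and
  $\partial\sigma\subseteq L$, then $T(\partial\sigma)\to T(L)$
  factors through $T(L^{(d)})$ as a composite of $0$-truncated maps.
  So $(\dagger)$ applies to every attachment between complexes of
  dimension at most $d+1$, and the claim follows by composition.
\end{proof}

\begin{definition}
  The \emph{realisation} $|K|$ is the pushout of
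  $T(K)\leftarrow\sum_{\sigma\in K}T(\sigma)\to\sum_{\sigma\in K}1$.
\end{definition}

By (A2), the map $T(K)\to|K|$ is acyclic, and a map out of $T(K)$
descends to $|K|$ if and only if it is constant on every $T(\sigma)$.
Inclusions of complexes, and commuting squares of them, therefore pass
uniquely to realisations. The vertices of $K$ map surjectively to
$|K|$. The realisation of a single simplex is contractible, by (A3).

\begin{lemma}\label{lem:glue}
  Let $M$ and $L_a$, for $a$ in a set $A$, be subcomplexes of $K$.
  Suppose that every simplex of $K\setminus M$ lies in exactly one
  $L_a$. Then $|K|$ is the pushout of
  $|M|\leftarrow\sum_a|L_a\cap M|\to\sum_a|L_a|$.
\end{lemma}
\begin{proof}
  Put $K_j:=M\cup K^{(j)}$. The attachments
  $L_a\cap K_{j-1}\subseteq L_a\cap K_j$ together add the same
  simplices as $K_{j-1}\subseteq K_j$. By Lemma~\ref{lem:attach} and
  cancellation of pushouts, $T(K_j)$ is the pushout of
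  \[ T(K_{j-1})\leftarrow\sum_aT(L_a\cap K_{j-1})\to\sum_aT(L_a\cap K_j). \]
  Pasting these squares proves the statement with $T$ in place of
  $|{-}|$. A map out of $T(K)$ descends to $|K|$ if and only if its
  restrictions descend to $|M|$ and to each $|L_a|$. By (A1),
  homotopies over $T(L_a\cap M)$ are the same as homotopies over
  $|L_a\cap M|$. So $|K|$ has the required universal property.
\end{proof}

For a decidable set $D$ of new vertices, let $K*D$ be the complex with
simplices $\sigma$, $\{v\}$ and $\sigma\cup\{v\}$, where $\sigma\in K$
and $v:D$. We write $K*v$ when $D=\{v\}$.

\begin{proposition}\label{prop:join-set}
  There is an equivalence $|K*D|\simeq|K|*D$ which respects the
  vertices.
\end{proposition}
\begin{proof}
  We first show that $|K*v|$ is contractible, by induction on a bound
  $d$ for the dimension of $K$. If $K$ is empty, then $K*v$ is a
  simplex. For the step, apply Lemma~\ref{lem:glue} with
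  $M=K^{(d-1)}*v$ and $L_\sigma=\sigma*v$, where $\sigma$ ranges over
  the $d$-simplices of $K$. The types $|M|$ and
  $|L_\sigma\cap M|=|\partial\sigma*v|$ are contractible by induction,
  and $L_\sigma$ is a simplex. So $|K*v|$ is contractible.

  Now apply Lemma~\ref{lem:glue} to $K*D$, with $M=K$ and $L_v=K*v$.
  It exhibits $|K*D|$ as the pushout of
  $|K|\leftarrow D\times|K|\to D$.
\end{proof}

\section{Unordered smash products}\label{sec:unordered}

A \emph{finite type} is a type which is merely equivalent to
$\{1,\dots,n\}$ for some $n:\N$. By univalence, a construction which
takes a finite type as input is coherently equivariant for all its
permutations. For a family $X$ over $I+1$, we write $X_0$ for its
value at the extra index.

\subsection{Joins}

\begin{proposition}\label{prop:join}
  To every finite type $I$ and every family of tame types $X_i$, for
  $i:I$, we can assign a type $\Jn_I(X)$ and a map
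  $\sum_iX_i\to\Jn_I(X)$. The type $\Jn_\emptyset(X)$ is empty. For
  every tame family $X$ over $I+1$, there is an equivalence
  \[ \Jn_{I+1}(X)\simeq\Jn_I(X)*X_0 \]
  which respects the maps from the $X_i$.
\end{proposition}
\begin{proof}
  Put $H:=\prod_iH(X_i)$. This is a finite product of acyclic types,
  so it is acyclic. For $b:H$, let $K(b)$ be the complex on the set
  $\sum_i\mathsf{D}_{X_i}(b_i)$ whose simplices are the non-empty
  finite subsets with at most one element over each $i$. Put
  \[ W:=\sum_{b:H}|K(b)|,\qquad
     V:=\sum_{b:H}\sum_{i:I}\mathsf{D}_{X_i}(b_i). \]
  The inclusion of the vertices is a surjection $V\to W$. The maps
  $q_{X_i}$ give a map $q:V\to\sum_iX_i$. Its fibre over $(i,x)$ is
  the product of a fibre of $q_{X_i}$ with $\prod_{j\neq i}H(X_j)$, so
  $q$ is acyclic. Define $J:=\Jn_I(X)$ to be the pushout of
  \[ W\longleftarrow V\xrightarrow{\ q\ }\sum_iX_i. \]
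  No ordering of $I$ has been used. If $I$ is empty, then so is $J$.

  Now let $X$ be a family over $I+1$. Keep the notation above for its
  restriction to $I$, and write $W'$, $V'$, $q'$ and $J'$ for the
  corresponding data over $I+1$. Put $H_0:=H(X_0)$ and
  $E_0:=\sum_{b_0:H_0}\mathsf{D}_{X_0}(b_0)$. The complex over
  $(b,b_0)$ is $K(b)*\mathsf{D}_{X_0}(b_0)$. By
  Proposition~\ref{prop:join-set}, $W'$ is the pushout of the top row
  of
  \[
  \begin{array}{ccccc}
    W\times H_0&\longleftarrow&W\times E_0&\longrightarrow&H\times E_0\\
    \downarrow&&\downarrow&&\downarrow\\
    J&\longleftarrow&J\times X_0&\longrightarrow&X_0
  \end{array}
  \]
  and $V'=(V\times H_0)+(H\times E_0)$. All three vertical maps are
  acyclic. A map $W'\to Z$ consists of maps $f:W\times H_0\to Z$ and
  $g:H\times E_0\to Z$, and a homotopy over $W\times E_0$. By (A1) for
  the middle vertical map, the induced map $W'\to J*X_0$ is acyclic,
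  and $(f,g)$ descends along it if and only if $f$ descends to $J$ and
  $g$ descends to $X_0$.

  By (A2), on the other hand, $(f,g)$ descends to $J'$ if and only if
  $g$ descends to $X_0$ and the restriction of $f$ to $V\times H_0$
  descends to $\sum_{i:I}X_i$. We show that the two conditions on $f$
  are equivalent. The first clearly implies the second. Assume the
  second. Then $f(w,-):H_0\to Z$ is constant whenever $w$ comes from
  $V$. This is a proposition and $V\to W$ is surjective, so it holds
  for all $w$. Hence $f$ descends to a map $\bar f:W\to Z$. By (A1)
  for $V\times H_0\to V$, the restriction of $\bar f$ to $V$ descends
  along $q$. So $\bar f$ descends to $J$, by (A2).

  By (A3), we obtain $J'\simeq J*X_0$ under $W'$. This equivalence
  respects the maps from the $X_i$ after precomposition with $q'$, and
  therefore respects them by (A1).
\end{proof}

\subsection{Smash products}

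Call a pointed type $A$ \emph{admissible} if the type $a=\star$ is
tame for every $a:A$. By the examples in Section~\ref{sec:swindle},
the following are admissible:
\begin{itemize}
\item simply connected types, and more generally connected types with
  finite fundamental group,
\item connected $1$-types whose fundamental group is a decidable set,
\item pointed sets.
\end{itemize}
In particular, all spheres are admissible. No truncation hypothesis is
involved in the first case.

\begin{theorem}\label{thm:unordered}
  In HoTT, we can assign to every finite type $I$ and every family of
  admissible pointed types $A_i$, for $i:I$, a pointed type
  $\bigwedge_{i:I}A_i$ and a map
  $\langle-\rangle:\prod_{i:I}A_i\to\bigwedge_{i:I}A_i$. The smash
  product over the empty type is $S^0$. For every admissible family
  $A$ over $I+1$, there is a pointed equivalence
  \[ \bigwedge_{i:I+1}A_i\ \simeq_\star\ \Bigl(\bigwedge_{i:I}A_i\Bigr)\wedge A_0 \]
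  which sends $\langle a,a_0\rangle$ to
  $\langle\langle a\rangle,a_0\rangle$. Under the axiom of choice, all
  pointed types are admissible.
\end{theorem}
\begin{proof}
  Put $P:=\prod_iA_i$, and define the fat wedge by
  \[ F:=\sum_{a:P}\Jn_I(\lambda i.\,a_i=\star). \]
  Let $\bigwedge_iA_i$ be the cofibre $P/F$ of the projection
  $F\to P$, with $\langle-\rangle$ the quotient map. For empty $I$,
  this is the cofibre of $\emptyset\to1$, which is $S^0$.

  By Proposition~\ref{prop:join}, the fat wedge over $I+1$ has fibre
  $\Jn_I(\lambda i.\,a_i=\star)*(a_0=\star)$ over $(a,a_0)$. Since
  $\Sigma$-types commute with pushouts, its projection is the pushout
  product of $F\to P$ and $1\to A_0$. The map $1\to P/F$ is a cobase
  change of $F\to P$, and the pushout product with a fixed map
  preserves cobase changes. So the wedge inclusion
  $(P/F)\vee A_0\to(P/F)\times A_0$ is a cobase change of that
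  projection, with $\langle-\rangle\times\mathsf{id}$ as the map on
  codomains. The two maps therefore have equivalent cofibres, by an
  equivalence which acts on points as stated. The last sentence holds
  because the axiom of choice makes every type tame.
\end{proof}

Let $\mathsf{B}\Sigma_n$ be the type of $n$-element types. Taking
constant families gives the following.

\begin{corollary}
  There is a single term which assigns to every $n:\N$ and every
  admissible $A$ an action $\mathsf{B}\Sigma_n\to\U_\star$ on the
  iterated smash product $A^{\wedge n}$, such that
  $A^n\to A^{\wedge n}$ is equivariant. In particular, with no axioms,
  $\Sigma_n$ acts on $S^n\simeq(S^1)^{\wedge n}$ uniformly in $n$.
\end{corollary}

\section{Conclusions and future work}

Theorem~\ref{thm:main} extends the symmetric monoidal structure
of~\cite{Lju24} to every level of coherence. Any argument in HoTT
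which needs finitely many of these coherences may use them, for
arbitrary pointed types. Theorem~\ref{thm:unordered} makes the
permutation symmetries available when the number of factors is a
variable. It gives, for instance, the extended powers
$(A^{\wedge n})_{h\Sigma_n}$ of an admissible type by one definition
for all $n$. Along the way, we obtained a realisation of simplicial
complexes which is uniform in the dimension.

Two questions separate these results from a fully internal statement.
The first is whether admissibility can be dropped without assuming
choice. Our method does not seem able to do this. A type with a
presentation as in Proposition~\ref{prop:presentation} merely admits a
surjection from a set, namely from any $\mathsf{D}_X(b)$, and one
cannot expect this of every type. The second is whether
$\bigwedge_{j:J}\bigwedge_{i:I_j}$ can be identified with the smash
product over $\sum_jI_j$, with all coherences, by a single term. We
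have constructed this identification only for splitting off one
factor. Even stating the general case calls for an internal definition
of symmetric monoidal $\infty$-categories, and it would be interesting
to know whether acyclic presentations can supply one.

\end{document}
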